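\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{A short proof of sharp decay for the screened Vlasov--Poisson system
near Penrose-stable equilibria in $\R^d$, $d\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
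\maketitle

\begin{abstract}
Huang, Nguyen and Xu proved that, near a Penrose-stable equilibrium of the
screened Vlasov--Poisson system in $\R^d$, $d\ge3$, the density and its
derivatives decay at the rates of free transport. Their theorem allows a
nonlinear field equation, such as the one for massless electrons. We give a
short, self-contained proof. In self-similar variables, the initial data term
and the reaction term are produced by the same averaging operator. One lemma
on this operator covers all times and all orders of differentiation, and the
linear problem is handled by Plancherel's theorem. The proof works for every
H\"older exponent $a\in(0,1)$ and needs smallness only in a norm of order $a$.
\end{abstract}

\section{Introduction}
We consider a distribution of ions $f_i(t,x,v)$ on $\R^d_x\times\R^d_v$,
$d\ge3$, which evolves by
\[
\begin{cases}
\partial_tf_i+v\cdot\nabla_xf_i+E\cdot\nabla_vf_i=0,\\
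E=-\nabla_xU,\qquad (1-\Delta)U=\int_{\R^d}f_i\,dv-1+A(U).
\end{cases}
\]
The choice $A=0$ gives the screened Vlasov--Poisson system, and
$A(r)=r+1-e^r$ gives the model with massless electrons \cite{Bo}. For the
Coulomb interaction, Bardos and Degond \cite{BD} obtained global solutions
near vacuum by comparing the characteristics with straight lines. Hwang,
Rendall and Vel\'azquez \cite{HRV} then found the optimal decay of the
derivatives of the density.

Here the background is a homogeneous state $\mu(v)$ with $\int\mu\,dv=1$. The
perturbation $f=f_i-\mu$ obeys
\begin{equation}\label{VP}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_v(f+\mu)=0,\qquad f|_{t=0}=f_0,\\
E=-\nabla_xU,\qquad(1-\Delta)U=\rho+A(U),\qquad\rho=\int_{\R^d}f\,dv.
\end{cases}
\end{equation}
For a solution we require that $f\in C([0,\infty);L^1_{x,v})$, that the first
line hold in the sense of distributions, and that the second hold for every
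$t$. We make three assumptions. The last two involve an integer $m\ge1$.

\begin{assumption}[Penrose condition]\label{A1}
There is $c_0>0$ such that, for all $\tau\in\R$ and $\xi\in\R^d$,
\[
\Big|1-\int_0^\infty e^{-i\tau t}\,
\frac{i\xi\cdot\widehat{\nabla\mu}(t\xi)}{1+|\xi|^2}\,dt\Big|\ge c_0 .
\]
\end{assumption}
\begin{assumption}\label{A2}
$\mu\in L^1$ and $\langle v\rangle^d\nabla\mu\in W^{2d+m+4,1}$.
\end{assumption}
\begin{assumption}\label{A3}
$A(0)=A'(0)=0$, and $A$ has $m+1$ bounded derivatives on $[-1,1]$.
\end{assumption}

On the torus, nonlinear Landau damping near Penrose-stable states is due to
Mouhot and Villani \cite{MV}. Bedrossian, Masmoudi and Mouhot \cite{BMM}
proved it in the whole space, for screened interactions and Sobolev data.
Han-Kwan, Nguyen and Rousset \cite{HNR} gave a Lagrangian proof, which shows
that $\rho$ and $\nabla\rho$ decay as for free transport up to a factor
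$\log(2+t)$. Trinh Nguyen \cite{Ng} extended this to higher derivatives.
Huang, Nguyen and Xu \cite{HNX} removed the logarithm by working with
fractional regularity. They also included the term $A(U)$ and dropped the
smallness of the higher derivatives of $f_0$. Related arguments have since been
applied in dimension two \cite{HNX2}, to the unscreened system near the Poisson
equilibrium \cite{NWZ}, and to two species \cite{WXX}.

The purpose of this paper is to give a simpler proof of the main theorem of
\cite{HNX}. We first define the norms.

\begin{notation}\label{norms}
Let $\cP$ be a finite intersection of mixed Lebesgue spaces, with the sum of
their norms. Put $\delta_hF=F-F(\cdot-h)$. For $\kappa=j+b$, with $j\ge0$ an
integer and $0\le b<1$, set
\[
\|F\|_{\cP^\kappa}=\sum_{i\le j}\|\nabla^iF\|_{\cP}
+\sup_{h\ne0}|h|^{-b}\|\delta_h\nabla^jF\|_{\cP},
\]
where $\nabla$ and $\delta_h$ act on all variables. The main examples are
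\[
\cC=L^\infty,\qquad\cY=(L^1\cap L^\infty)(\R^d),\qquad
\cX=L^1_{x,v}\cap L^1_xL^\infty_v\cap L^1_vL^\infty_x .
\]
For a function $g(t,x)$, $t\ge0$, we write
\[
L_t=1+t,\qquad g^\sharp(t,q)=L_t^d\,g(t,L_tq),\qquad
\|g\|_\kappa=\sup_{t\ge0}\|g^\sharp(t)\|_{\cY^\kappa}.
\]
\end{notation}

Let $d_p=d(1-1/p)$. A bound on $\|g\|_{j+b}$ expresses the decay rates of free
transport:
\[
\|\nabla^ig(t)\|_{L^p}\lesssim L_t^{-i-d_p}\quad(i\le j),\qquad
\|\delta_h\nabla^jg(t)\|_{L^p}\lesssim|h|^bL_t^{-j-b-d_p},\qquad p=1,\infty.
\]
For $0<b<1$, the norm $\|g\|_{j+b}$ is equivalent to the norm $\|g\|_{j,b}$ of
\cite{HNX}. Below, $\varrho_0(t,x)=\int f_0(x-tv,v)\,dv$, the kernel $G$ is
given by \eqref{defG}, and $*$ denotes convolution in $(t,x)$ of functions that
vanish for $t<0$.

\begin{theorem}\label{main}
Let $d\ge3$ and $a\in(0,1)$, and let Assumptions \ref{A1}--\ref{A3} hold with
$m=1$. There are $\varepsilon_0,\varepsilon_1>0$ such that the following holds
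for all $f_0\in\cX^1$ with $\|f_0\|_{\cX^a}\le\varepsilon_0$.
\begin{enumerate}
\item[(i)] The system \eqref{VP} has exactly one global solution with
$\|\rho\|_a+\|U\|_a\le\varepsilon_1$. It satisfies
$\|\rho\|_a+\|U\|_a\lesssim\|f_0\|_{\cX^a}$.
\item[(ii)] If $f_0\in\cX^{1+a}$, then
$\|\rho-\varrho_0-G*\varrho_0\|_a\lesssim\|f_0\|_{\cX^a}\|f_0\|_{\cX^{1+a}}$.
\item[(iii)] If the assumptions hold for some $m\ge1$, and
$\|f_0\|_{\cX^\sigma}\le R$ for some non-integer $\sigma\in[a,m+1)$, then
$\|\rho\|_\sigma+\|U\|_\sigma\lesssim_R\|f_0\|_{\cX^\sigma}$.
\end{enumerate}
\end{theorem}

To recover the formulation of \cite{HNX}, put
$N_{m,b}(f_0)=\sum_{j\le m}\|\mathcal D^b\nabla^jf_0\|_{\cX}$, where
\[
\mathcal D^bF(x,v)=|F(x,v)|
+\sup_{0<|z|\le1}\frac{|F(x,v)-F(x-z,v)|}{|z|^b}
+\sup_{0<|z|\le1}\frac{|F(x,v)-F(x,v-z)|}{|z|^b}.
\]

\begin{corollary}[the main theorem of \cite{HNX}]\label{cor}
Let $d$, $a$, $\mu$ and $A$ be as in Theorem \ref{main}. There are
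$C_0,\tilde\varepsilon>0$ such that, if $0<\varepsilon\le\tilde\varepsilon$ and
$N_{1,a}(f_0)\le\varepsilon/C_0$, then exactly one global solution of
\eqref{VP} satisfies $\|\rho\|_a+\varepsilon^{1/3}\|U\|_a\le\varepsilon$. For
this solution,
\[
\|\rho\|_{1+a}+\|U\|_{1+a}\lesssim\varepsilon,\qquad
\|\rho-\varrho_0-G*\varrho_0\|_a+\varepsilon^{1/3}\|U\|_a
\lesssim\varepsilon^{4/3}.
\]
If also the assumptions hold for some $m\ge1$, and $N_{m,b}(f_0)\le R$ for some
$b\in(0,1)$, then $\|\rho\|_{m+b}+\|U\|_{m+b}\lesssim_R1$.
\end{corollary}

\begin{proof}
Splitting an increment into its $x$ and $v$ parts gives
$\|f_0\|_{\cX^{m+b}}\lesssim N_{m,b}(f_0)$. Apply Theorem \ref{main} with $C_0$
large and $2\tilde\varepsilon^{2/3}\le\min\{1,\varepsilon_1\}$.
\end{proof}

\begin{remark}
In \cite{HNX} one needs $a>(\sqrt5-1)/2$, and the hypotheses on $\mu$ and $A$
imply ours. In particular, it is assumed there that
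$\langle v\rangle^{d+5}\nabla\mu\in W^{2d+7,1}$ and, for the estimate of order
$m$, that $\langle v\rangle^{d+m+5}\nabla\mu\in W^{2d+2m+7,1}$. (The order is
written $\gamma$ in that condition.)
\end{remark}

\begin{remark}
Corollary \ref{cor} adjusts the arXiv statement of \cite{HNX} in two places.

First, the suprema in $\mathcal D^b$ are taken there over all $z\in\R^d$. That
hypothesis is stronger than ours. Taken literally it forces $f_0=0$, because it
gives $\mathcal D^bf_0(x,v)\ge|f_0(y,v)|\,|x-y|^{-b}$ for $|x-y|\ge1$, and
$|x-y|^{-b}$ is not integrable at infinity.

Second, the last estimate is stated there for every $b\in(0,1)$ under a bound
on $N_{m,a}$. For $b\le a$ this follows from the corollary, since
$N_{m,b}\le N_{m,a}$. For $b>a$ the datum must have regularity $m+b$. Indeed,
let $f_0$ be a small multiple of $g(x)\eta(v)$, where $\eta\in C_c^\infty$ has
integral $1$ and $g\in\cC^{m+a}\setminus\cC^{m+b}$ has compact support. Then
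$N_{m,a}(f_0)$ is small, but $\rho(0)\notin\cC^{m+b}$.
\end{remark}

We now describe the proof. As in \cite{HNR,HNX}, we invert the linearized
equation and estimate two sources, an initial data term $\cI$ and a reaction
term $\cR$. The argument is shortened in three ways.

First, we rescale positions at \emph{both} ends of a characteristic. The flow
between times $s$ and $t$ then becomes a Lipschitz-small perturbation of a
linear map, and these linear maps form a compact family of isomorphisms. In
these variables $\cI$ and $\cR$ are given by one averaging operator
(Lemma \ref{avg}), and the cancellation in $\cR$ is just the fundamental theorem
of calculus. The straightening of characteristics used in
\cite{HNR,Ng,HNX,HNX2,NWZ} is not needed. Neither are Triebel--Lizorkin norms
or a separate treatment of $t\le1$.

Second, interpolating between the bounds for $\cR$ with and without this
cancellation gains a fixed fraction of a derivative. Iterating the gain gives
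all higher estimates, so the derivatives of $\cR$ are never expanded. Two
solutions are compared only in $L^\infty$.

Third, we use no pointwise bound on $G$. One weighted integral of each dyadic
piece suffices, and Plancherel's theorem provides it.

Several ingredients are borrowed. The kernel $G$, its dyadic analysis by
scaling, and the splitting into $\cI$ and $\cR$ come from \cite{HNR}. That
fractional regularity removes the logarithm is the idea of \cite{HNX}.
Estimates in $L^2_t$ for the linear problem are used in \cite{MV,BMM}. The
rescaling $g^\sharp$ appears in \cite{HRV}, and our phase space variables are a
variant of the pseudo-conformal variables of \cite{FOPW}. The mean value
theorem is applied to the undifferentiated reaction term in \cite{NWZ}. No
result of these papers is used in the proof.

Section \ref{s2} reduces \eqref{VP} to a fixed point problem. Sections \ref{s3}
and \ref{s4} treat the kernel and the characteristics, and Sections \ref{s5}
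and \ref{s6} treat $\cI$ and $\cR$. Section \ref{s7} completes the proof. The
Appendix collects the general facts on H\"older-type norms that we need.

\begin{notation}
From now on $\sigma$ is a non-integer in $[a,m+1)$. Implicit constants may
depend on $d,a,m,c_0$, on the bounds in Assumptions \ref{A2} and \ref{A3}, and
on the indices of the norms. Further dependence is shown by a subscript. When
$\sigma=a$ we take $m=1$, so no smallness threshold depends on $m$. We write
$\widehat g$ for the Fourier transform in space and $\widetilde g$ for the
transform in $(t,x)$, with kernels $e^{-ix\cdot\xi}$ and
$e^{-i\tau t-ix\cdot\xi}$.
\end{notation}

\section{Equivalence with a fixed point problem}\label{s2}
Our unknown is $\phi=\rho+A(U)$. To any $\phi$ with $\|\phi\|_a\le1$ we
associate
\[
U=(1-\Delta)^{-1}\phi,\qquad E=-\nabla U.
\]
The kernel of $(1-\Delta)^{-1}$ is a probability density with integrable
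gradient. Hence $\|U\|_\kappa\le\|\phi\|_\kappa$ for all $\kappa$, $|U|\le1$,
and $\|E(t)\|_{L^\infty}\lesssim\|\phi(t)\|_{L^\infty}$. The bound
$|A'(r)|\lesssim|r|$ gives, for any $U$ with $\|U\|_a\le1$,
\begin{equation}\label{Alow}
\|A(U)\|_a\lesssim\|U\|_a^2 .
\end{equation}

\begin{lemma}\label{field}
If $\|\phi\|_a\le1$ and $\|\phi\|_\sigma\le R$, then
\begin{align}
\|E^\sharp(t)\|_{\cY^\kappa}&\lesssim L_t^{\kappa-\sigma}\|\phi\|_\sigma
&&\text{for }\kappa\ge0,\ |\kappa-\sigma|\le1,\label{E}\\
\|A(U)\|_\kappa&\lesssim_R\|\phi\|_\sigma
&&\text{for }\sigma\le\kappa\le\sigma+1,\ \kappa<m+1.\label{Ahigh}
\end{align}
\end{lemma}

\begin{proof}
Fix $t$, and let $L=L_t$ and $u=U^\sharp(t)$. Then
$(1-\Delta)u=u+L^2(\phi^\sharp-u)$. So \eqref{lift} gives
$\|u\|_{\cY^{\sigma+2}}\lesssim L^2\|\phi\|_\sigma$, and \eqref{interp} gives
\[
\|u\|_{\cY^{\sigma+\theta}}\lesssim L^\theta\|\phi\|_\sigma,
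\qquad0\le\theta\le2.
\]
Since $E^\sharp=-L^{-1}\nabla u$, this proves \eqref{E}.

In \eqref{Ahigh} we may assume $\kappa\ge1$. We have
$|A(U)^\sharp|\lesssim|u|$ and $\nabla(A(U)^\sharp)=A'(L^{-d}u)\nabla u$. The
function $A'$ vanishes at $0$ and has $m>\kappa-1$ bounded derivatives, and
$\|u\|_{\cC^{\kappa-1}}\lesssim R$. By the chain rule,
$\|A'(L^{-d}u)\|_{\cC^{\kappa-1}}\lesssim_RL^{-d}$. As
$\|\nabla u\|_{\cY^{\kappa-1}}\lesssim L\|\phi\|_\sigma$, the product estimate
\eqref{prod} finishes the proof.
\end{proof}

In particular $E$ is bounded and Lipschitz in $x$. The characteristics through
$(x,v)$ at time $t$ are the solutions of
\begin{equation}\label{char}
X_{s,t}=x-(t-s)v+\int_s^t(\tau-s)E(\tau,X_{\tau,t})\,d\tau,\qquad
V_{s,t}=v-\int_s^tE(\tau,X_{\tau,t})\,d\tau .
\end{equation}
For this given field, the first line of \eqref{VP} has the unique solution
\begin{equation}\label{f}
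\begin{split}
f(t,x,v)&=f_0(X_{0,t},V_{0,t})+\mu(V_{0,t})-\mu(v)\\
&=f_0(X_{0,t},V_{0,t})-\int_0^tE(s,X_{s,t})\cdot\nabla\mu(V_{s,t})\,ds.
\end{split}
\end{equation}
Its density is $\rho=K*\phi+\cI(\phi)+\cR(\phi)$, where
\begin{align*}
K(t,\cdot)&=\mathbf 1_{t>0}\operatorname{div}(1-\Delta)^{-1}
\big[t^{-d}(\nabla\mu)(\cdot/t)\big],\\
\cI(\phi)(t,x)&=\int f_0(X_{0,t},V_{0,t})\,dv,\\
\cR(\phi)(t,x)&=\int_0^t\!\!\int\big[E(s,x-(t-s)v)\cdot\nabla\mu(v)
-E(s,X_{s,t})\cdot\nabla\mu(V_{s,t})\big]\,dv\,ds.
\end{align*}
Note that $\|K(t)\|_{L^1}\lesssim1$. The integral in Assumption \ref{A1} is
$\widetilde K(\tau,\xi)$, so we can define a tempered distribution $G$ by
\begin{equation}\label{defG}
\widetilde G=\frac{\widetilde K}{1-\widetilde K}.
\end{equation}
The pair $(f,U)$ solves \eqref{VP} if and only if $\phi=\rho+A(U)$, that is,
$\phi-K*\phi=\cI+\cR+A(U)$. By Lemma \ref{kernel} below, $I+G*$ is the inverse
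of $I-K*$ on functions that are bounded on bounded time intervals. The
condition therefore reads
\begin{equation}\label{fix}
\phi=\cF(\phi):=(I+G*)\big(\cI(\phi)+\cR(\phi)+A(U)\big).
\end{equation}
We shall prove the following two theorems.

\begin{theorem}\label{T1}
There are $r_0\in(0,1]$ and $\varepsilon_0>0$ such that, if $f_0\in\cX^1$ and
$\|f_0\|_{\cX^a}\le\varepsilon_0$, then $\cF$ has exactly one fixed point in
$\mathfrak B=\{\phi:\|\phi\|_a\le r_0\}$. It satisfies
\[
\|\phi\|_a\lesssim\|f_0\|_{\cX^a},\qquad
\|\phi-\varrho_0-G*\varrho_0\|_a\lesssim\|f_0\|_{\cX^a}\|f_0\|_{\cX^{1+a}}.
\]
\end{theorem}

\begin{theorem}\label{T2}
If in addition $\|f_0\|_{\cX^\sigma}\le R$, then this fixed point satisfies
$\|\phi\|_\sigma\lesssim_R\|f_0\|_{\cX^\sigma}$.
\end{theorem}

They imply Theorem \ref{main}. The estimates pass to $U=(1-\Delta)^{-1}\phi$
and to $\rho=\phi-A(U)$ by \eqref{Alow} and \eqref{Ahigh}. For uniqueness, use
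\eqref{Alow} to choose $\varepsilon_1$ such that
$\|\rho\|_a+\|U\|_a\le\varepsilon_1$ forces $\rho+A(U)\in\mathfrak B$. Then
decrease $\varepsilon_0$ so that our solution obeys this bound.

\section{The kernel $G$ and boundedness of convolution with $G$}\label{s3}
Fix a smooth $\chi$ supported in $\{1/2\le|\xi|\le2\}$ with
$\sum_{\lambda\in2^{\mathbb Z}}\chi(\xi/\lambda)=1$ for $\xi\neq0$. Let
$P_\lambda$ be the Fourier multiplier $\chi(\xi/\lambda)$. Put
$G_\lambda=P_\lambda G$ and $n=d+m+1$.

\begin{lemma}\label{kernel}
The kernel $G$ vanishes for $t<0$, and for all $\lambda\in2^{\mathbb Z}$ and
$T>0$,
\begin{equation}\label{Gl}
\int_0^T(1+\lambda t)^n\|G_\lambda(t)\|_{L^1}\,dt
\lesssim\frac{\min\{1,\lambda T\}^{1/2}}{1+\lambda^2}.
\end{equation}
Moreover $\int_0^T\|G(t)\|_{L^1}dt\lesssim T^{1/2}$, and $G=K+K*G$.
\end{lemma}

\begin{proof}
Let $k(t,\xi)=\mathbf 1_{t>0}\,i\xi\cdot\widehat{\nabla\mu}(t\xi)$, and let
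$H(\tau,\xi)$ be its Fourier transform in $t$. Then
$\widetilde K=H/(1+|\xi|^2)$, and $H$ is homogeneous of degree $0$. By
Assumption \ref{A2}, the derivatives of $\widehat{\nabla\mu}(\eta)$ of order at
most $d$ are $O(\langle\eta\rangle^{-2d-m-4})$. Hence
\[
|t^j\partial_\xi^\alpha k(t,\xi)|\lesssim(1+|t|)^{-2}
\qquad\text{for }j\le n+1,\quad|\alpha|\le d,\quad\tfrac12\le|\xi|\le2.
\]
In this range, therefore, $\partial_\tau^j\partial_\xi^\alpha H$ is bounded in
$L^2_\tau\cap L^\infty_\tau$, uniformly in $\xi$.

\textbf{(1)} Fix $\xi\ne0$. Assumption \ref{A1} at the points $(r\tau,r\xi)$,
$r>0$, shows that $|1-\theta H(\tau,\xi)|\ge c_0$ for all $\tau$ and all
$\theta\in[0,1]$. So the map
$\theta\mapsto\theta H/(1-\theta H)\in L^2_\tau$ is holomorphic in a complex
neighborhood of $[0,1]$. For small $\theta$, its inverse Fourier transform is
the sum of the convolution powers of $\theta k(\cdot,\xi)$, which vanishes for
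$t<0$. By analytic continuation the same vanishing holds for
$\theta=(1+|\xi|^2)^{-1}$. Thus $\widehat G(t,\xi)=0$ for $t<0$.

\textbf{(2)} Write $G_\lambda(t,x)=\lambda^{d+1}g_\lambda(\lambda t,\lambda x)$.
By homogeneity,
\[
\widetilde g_\lambda=\chi(\xi)\frac{H_\lambda}{1-H_\lambda},\qquad
H_\lambda=\frac{H}{1+\lambda^2|\xi|^2},\qquad|1-H_\lambda|\ge c_0 .
\]
For $j\le n+1$ and $|\alpha|\le d$, the derivative
$\partial_\tau^j\partial_\xi^\alpha\widetilde g_\lambda$ is a sum of products of
bounded factors. Each product contains $H_\lambda$ or one of its derivatives,
whose $L^2$ norm on $\R\times\operatorname{supp}\chi$ is
$O((1+\lambda^2)^{-1})$. By Plancherel's theorem,
\[
\big\|(1+|t|)^{n+1}(1+|x|)^dg_\lambda\big\|_{L^2_{t,x}}
\lesssim(1+\lambda^2)^{-1}.
\]
The left side of \eqref{Gl} equals
$\int_0^{\lambda T}\!\int(1+t)^n|g_\lambda|\,dx\,dt$, so \eqref{Gl} follows from
the Cauchy--Schwarz inequality. Summing over $\lambda$ gives the bound on $G$.
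Finally, \eqref{defG} gives $\widehat G=\widehat K+\widehat K*_t\widehat G$ for
each $\xi\ne0$, and hence $G=K+K*G$.
\end{proof}

\begin{theorem}\label{linear}
We have $\|G*S\|_\sigma\lesssim\|S\|_\sigma$.
\end{theorem}

\begin{proof}
By \eqref{LP} and scaling,
\begin{equation}\label{LPt}
\|g\|_\sigma\sim\sum_{p=1,\infty}\sup_{t\ge0}L_t^{d_p}\Big(\|g(t)\|_{L^p}
+\sup_\lambda(\lambda L_t)^\sigma\|P_\lambda g(t)\|_{L^p}\Big).
\end{equation}
Let $\|S\|_\sigma=1$ and $S_\lambda=(P_{\lambda/2}+P_\lambda+P_{2\lambda})S$, so
that $P_\lambda(G*S)=G_\lambda*S_\lambda$. From \eqref{LPt} and Bernstein's
inequality $\|S_\lambda\|_{L^\infty}\lesssim\lambda^d\|S_\lambda\|_{L^1}$ we get
\[
\|S_\lambda(s)\|_{L^p}\lesssim\min\{\lambda,L_s^{-1}\}^{d_p}
(1+\lambda L_s)^{-\sigma}
\lesssim\lambda^{d_p}(1+\lambda L_s)^{-\sigma-d_p}.
\]
Now $1+\lambda L_t\le(1+\lambda L_s)(1+\lambda(t-s))$ and $\sigma+d_p\le n$.
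Hence \eqref{Gl} gives
\begin{align*}
\|P_\lambda(G*S)(t)\|_{L^p}
&\lesssim\frac{\lambda^{d_p}}{(1+\lambda L_t)^{\sigma+d_p}}
\int_0^t(1+\lambda(t-s))^n\|G_\lambda(t-s)\|_{L^1}\,ds\\
&\lesssim L_t^{-d_p}\min\big\{(\lambda L_t)^{1/2},(\lambda L_t)^{-\sigma}\big\}.
\end{align*}
This bounds the second term of \eqref{LPt}. The function $(G*S)(t)$ lies in
$L^1\cap L^\infty\subset L^2$, so it is the sum of its dyadic pieces. Summing
over $\lambda$ therefore bounds the first term.
\end{proof}

\section{Estimates for the rescaled characteristics}\label{s4}
Fix $0\le s\le t$ and set $\beta=L_s/L_t\in(0,1]$. We describe the point
$(x,v)$ at time $t$ by new variables $(q,w)$:
\begin{equation}\label{var}
x=L_tq,\qquad v=q+\beta w .
\end{equation}
For $s\le r\le t$ we have $x-(t-r)v=L_r(q-c_rw)$, where
$c_r=\beta(t-r)/L_r\in[0,1]$. Define $Z_r=(Y_r,W_r)$, as a function of $(q,w)$,
by
\[
X_{r,t}=L_r(q-c_rw+Y_r),\qquad V_{r,t}=q+\beta w+W_r.
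\]
We write $Z_{s,t}$ for $Z_r$ at $r=s$. Since $c_s=1-\beta$,
\begin{equation}\label{flow}
(X_{s,t}/L_s,\,V_{s,t})=(\Lambda_\beta+Z_{s,t})(q,w),\qquad
\Lambda_\beta(q,w):=(q-(1-\beta)w,\ q+\beta w).
\end{equation}
The equations \eqref{char} become
\begin{equation}\label{Zeq}
Z_r=\int_r^tL_\tau^{-d}\Big(\frac{\tau-r}{L_r}\,e_\tau,\ -e_\tau\Big)\,d\tau,
\qquad e_\tau=E^\sharp(\tau,q-c_\tau w+Y_\tau).
\end{equation}
Both coefficients of $e_\tau$ are bounded by
$L_r^{-1}L_\tau^{1-d}\le L_r^{-1}L_\tau^{-2}$. This is the only place where
$d\ge3$ is used.

Call a map $Z:\R^{2d}\to\R^{2d}$ \emph{admissible} if it is continuously
differentiable, $|Z|\le1$, and its Lipschitz constant is at most $1/4$.

\begin{proposition}\label{Zprop}
There is $r_1\in(0,1]$ such that $Z_{s,t}$ is admissible whenever
$\|\phi\|_a\le r_1$. If also $\|\phi\|_\sigma\le R$, then
\begin{equation}\label{Z}
\|Z_{s,t}\|_{\cC^\kappa}\lesssim_RL_s^{\kappa-\sigma-2}\|\phi\|_\sigma
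\qquad\text{for }\kappa\ge0,\ |\kappa-\sigma|<1 .
\end{equation}
If $Z^1,Z^2$ correspond to $\phi_1,\phi_2$ with $\|\phi_i\|_a\le r_1$, then
\begin{equation}\label{Zdiff}
\|Z^1_{0,t}-Z^2_{0,t}\|_{L^\infty}\lesssim
\Theta(t):=\int_0^tL_\tau\|(\phi_1-\phi_2)(\tau)\|_{L^\infty}\,d\tau.
\end{equation}
\end{proposition}

\begin{proof}
Let $Z^{(j)}_r$ be the Picard iterates for \eqref{Zeq}, starting from $0$. They
converge uniformly to $Z_r$, because $E$ is bounded and Lipschitz.

\textbf{(1)} Suppose that $Z_r^{(j)}$ is admissible for all $r$. Then the
argument of $E^\sharp$ in \eqref{Zeq} has Lipschitz constant at most $2$, and
\eqref{E} gives
\[
\|Z^{(j+1)}_r\|_{\cC^1}\lesssim\int_0^\infty L_\tau^{-2}
\|E^\sharp(\tau)\|_{\cY^1}d\tau
\lesssim r_1\int_0^\infty L_\tau^{-1-a}d\tau.
\]
So all the iterates are admissible if $r_1$ is small.

\textbf{(2)} Let $y_j(r)=\|Z^{(j)}_r\|_{\cC^\kappa}$. The argument of $E^\sharp$
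is a submersion, since its differential in $q$ is invertible. The composition
estimate \eqref{comp} with $\cP=\cQ=L^\infty$, together with \eqref{E}, gives
\[
y_{j+1}(r)\le L_r^{-1}\int_r^t\omega(\tau)(1+y_j(\tau))\,d\tau,\qquad
\omega(\tau)=C\|\phi\|_\sigma L_\tau^{\kappa-\sigma-2}.
\]
By induction, $1+y_j(r)\le\exp\int_r^t\omega\lesssim_R1$. Inserting this into
the last inequality yields
$y_j(s)\lesssim_RL_s^{\kappa-\sigma-2}\|\phi\|_\sigma$. This bound survives
uniform limits, which proves \eqref{Z}. The case $\sigma=a$, $\kappa=1+a/2$
shows that $Z_{s,t}$ is continuously differentiable, so it is admissible.

\textbf{(3)} Take $s=0$ and $y(r)=\|Z^1_r-Z^2_r\|_{L^\infty}$. Subtracting the
two equations \eqref{Zeq} gives
\[
y(r)\lesssim\int_r^t\Big(L_\tau\|(E_1-E_2)(\tau)\|_{L^\infty}
+L_\tau^{-1-a}y(\tau)\Big)d\tau .
\]
Gronwall's lemma now gives \eqref{Zdiff}.
\end{proof}

\section{Estimate of the initial data term}\label{s5}
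For $\beta\in[0,1]$ and an admissible $Z$, define the averaging operator
\[
T_ZF(q)=\int_{\R^d}F\big((\Lambda_\beta+Z)(q,w)\big)\,dw .
\]
We omit $\beta$ from the notation, since all bounds will be uniform in $\beta$.
In \eqref{var} we have $L_t^d\,dv=L_s^d\,dw$. So \eqref{flow} gives, for
$x=L_tq$ and $\beta=L_s/L_t$,
\begin{equation}\label{rep}
L_t^d\int L_s^{-d}F(X_{s,t}/L_s,V_{s,t})\,dv=T_{Z_{s,t}}F(q).
\end{equation}
For the free flow the same formula holds with $T_0$.

\begin{lemma}\label{avg}
Let $Z$ and $Z'$ be admissible, $\kappa\ge0$, and $\|Z\|_{\cC^\kappa}\le R$.
Then
\begin{align}
\|T_ZF\|_{\cY^\kappa}&\lesssim_R\|F\|_{\cX^\kappa},\label{Ta}\\
\|(T_Z-T_0)F\|_{\cY^\kappa}&\lesssim_R\|Z\|_{L^\infty}\|F\|_{\cX^{\kappa+1}}
+\|Z\|_{\cC^\kappa}\|F\|_{\cX^1},\label{Tb}\\
\|(T_Z-T_{Z'})F\|_{\cY}&\lesssim\|Z-Z'\|_{L^\infty}\|F\|_{\cX^1}.\label{Tc}
\end{align}
\end{lemma}

\begin{proof}
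Let $\cQ=L^1_{q,w}\cap L^\infty_qL^1_w$. Integration in $w$ maps $\cQ^\kappa$
boundedly into $\cY^\kappa$. We claim that
$\Phi=(\Phi_1,\Phi_2)=\Lambda_\beta+Z$ satisfies
\begin{equation}\label{basic}
\|F\circ\Phi\|_{\cQ}\lesssim\|F\|_{\cX}.
\end{equation}
We use the following consequence of the change of variables formula. If a
continuously differentiable map $\Psi$ of $\R^N$ satisfies
$|\Psi(z)-\Psi(z')|\ge|z-z'|/4$, then $\int|g\circ\Psi|\le4^N\int|g|$.

The $2\times2$ matrix of $\Lambda_\beta$ has determinant $1$ and norm at most
$2$, so $|\Lambda_\beta z|\ge|z|/2$. We may thus take $\Psi=\Phi$, which gives
the $L^1_{q,w}$ bound. Now fix $q$. If $\beta\le1/2$, we take
$\Psi=\Phi_1(q,\cdot)$ and get
$\int|F\circ\Phi|\,dw\le4^d\|F\|_{L^1_xL^\infty_v}$. If $\beta\ge1/2$, we take
$\Psi=\Phi_2(q,\cdot)$ and get
$\int|F\circ\Phi|\,dw\le4^d\|F\|_{L^1_vL^\infty_x}$. This proves \eqref{basic}.

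By \eqref{comp}, it follows that
$\|F\circ\Phi\|_{\cQ^\kappa}\lesssim_R\|F\|_{\cX^\kappa}$, which gives
\eqref{Ta}. Next, the maps $Z^\theta=\theta Z+(1-\theta)Z'$ are admissible, and
almost everywhere
\[
F\circ(\Lambda_\beta+Z)-F\circ(\Lambda_\beta+Z')
=\int_0^1(Z-Z')\cdot(\nabla F)\circ(\Lambda_\beta+Z^\theta)\,d\theta .
\]
With \eqref{basic} this gives \eqref{Tc}. If $Z'=0$, then \eqref{prod} bounds
the $\cQ^\kappa$ norm of the integrand by a multiple of
\[
\|Z\|_{L^\infty}\|(\nabla F)\circ(\Lambda_\beta+\theta Z)\|_{\cQ^\kappa}
+\|Z\|_{\cC^\kappa}\|(\nabla F)\circ(\Lambda_\beta+\theta Z)\|_{\cQ}.
\]
The two composition bounds just proved give \eqref{Tb}.
\end{proof}

\begin{proposition}\label{Iprop}
If $\|\phi\|_a\le r_1$, $\|\phi\|_\sigma\le R$ and $\sigma\le\kappa<\sigma+1$,
then
\[
\|\cI(\phi)\|_\kappa\lesssim_R\|f_0\|_{\cX^\kappa},\qquad
\|\cI(\phi)-\varrho_0\|_a\lesssim\|\phi\|_a\|f_0\|_{\cX^{1+a}}.
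\]
\end{proposition}

\begin{proof}
By \eqref{rep} with $s=0$, we have $\cI(\phi)^\sharp(t)=T_{Z_{0,t}}f_0$ and
$\varrho_0^\sharp(t)=T_0f_0$. Apply \eqref{Z}, \eqref{Ta} and \eqref{Tb}.
\end{proof}

\section{Estimate of the reaction term}\label{s6}
The reaction term is quadratic in $\phi$, and it is slightly smoother than
$\phi$.

\begin{proposition}\label{Rprop}
If $\|\phi\|_a\le r_1$ and $\|\phi\|_\sigma\le R$, then
\[
\|\cR(\phi)\|_a\lesssim\|\phi\|_a^2,\qquad
\|\cR(\phi)\|_{\sigma+a/10}\lesssim_R\|\phi\|_\sigma .
\]
\end{proposition}

\begin{proof}
Let $F_s(x,v)=E^\sharp(s,x)\cdot\nabla\mu(v)$. By \eqref{rep},
\[
\cR(\phi)^\sharp(t)=\int_0^tD_{s,t}\,ds,\qquad
D_{s,t}=(T_0-T_{Z_{s,t}})F_s .
\]
The definition of the norms gives
$\|g(x)\eta(v)\|_{\cX^\kappa}\lesssim\|g\|_{\cY^\kappa}\|\eta\|_{\cY^\kappa}$.
Also $\nabla\mu\in\cY^{m+2}$, by Assumption \ref{A2} and Sobolev embedding. So
the norms $\|F_s\|_{\cX^\kappa}$ obey the bounds \eqref{E}. We use these bounds
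and \eqref{Z}, both at the level $\sigma$ and at the level $a$:
\begin{align*}
\|Z_{s,t}\|_{L^\infty}&\lesssim L_s^{-2-a}\|\phi\|_a,&
\|F_s\|_{\cX^{\sigma+1}}&\lesssim L_s\|\phi\|_\sigma,\\
\|Z_{s,t}\|_{\cC^\sigma}&\lesssim_RL_s^{-2}\|\phi\|_\sigma,&
\|F_s\|_{\cX^1}&\lesssim L_s^{1-a}\|\phi\|_a .
\end{align*}
Then \eqref{Tb} gives
\begin{equation}\label{D1}
\|D_{s,t}\|_{\cY^\sigma}\lesssim_RL_s^{-1-a}\|\phi\|_a\|\phi\|_\sigma .
\end{equation}
Taking $\sigma=a$, $R=1$ and integrating in $s$ proves the first estimate.

We can also ignore the cancellation and apply \eqref{Ta} to each of the two
terms of $D_{s,t}$. Since $\|Z_{s,t}\|_{\cC^{\sigma+1/2}}\lesssim_R1$ by
\eqref{Z}, this gives
\begin{equation}\label{D2}
\|D_{s,t}\|_{\cY^{\sigma+1/2}}\lesssim_R\|F_s\|_{\cX^{\sigma+1/2}}
\lesssim L_s^{1/2}\|\phi\|_\sigma .
\end{equation}
Interpolate between \eqref{D1} and \eqref{D2} with weights $1-a/5$ and $a/5$.
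Because $-(1+a)(1-a/5)+a/10\le-1-a/2$, we obtain
\[
\|D_{s,t}\|_{\cY^{\sigma+a/10}}\lesssim_RL_s^{-1-a/2}\|\phi\|_\sigma.
\]
Integrating in $s$ proves the second estimate.
\end{proof}

\begin{proposition}\label{diff}
If $\|\phi_1\|_a,\|\phi_2\|_a\le r_1$ and $\Theta$ is as in \eqref{Zdiff}, then
\[
\|(\cI+\cR)(\phi_1)(t)-(\cI+\cR)(\phi_2)(t)\|_{L^\infty}
\lesssim(1+\|f_0\|_{\cX^1})\,\Theta(t).
\]
\end{proposition}

\begin{proof}
The first formula in \eqref{f} shows that
\[
\cR(\phi)=\int\big(\mu(V_{0,t})-\mu(v)\big)\,dv-K*\phi .
\]
The difference of the terms $\cI$ is controlled by \eqref{Tc} and
\eqref{Zdiff}. The difference of the terms $K*\phi$ is controlled by
$\|K(t)\|_{L^1}\lesssim1$. Finally $|V^i_{0,t}-v|\le1$, so \eqref{Zdiff} and
Sobolev embedding on unit balls give
\[
\int|\mu(V^1_{0,t})-\mu(V^2_{0,t})|\,dv
\lesssim\Theta(t)\int\sup_{|h|\le1}|\nabla\mu(v+h)|\,dv
\lesssim\Theta(t)\,\|\nabla\mu\|_{W^{d+1,1}}.\qedhere
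\]
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{s7}
\begin{proof}[Proof of Theorem \ref{T1}]
Let $r_0\le r_1$. By Theorem \ref{linear}, Propositions \ref{Iprop} and
\ref{Rprop}, and \eqref{Alow},
\begin{equation}\label{self}
\|\cF(\phi)\|_a\le C_1\big(\|f_0\|_{\cX^a}+\|\phi\|_a^2\big),
\qquad\phi\in\mathfrak B,
\end{equation}
with $C_1$ independent of $r_0$. For $M\ge1$ put
\[
[g]_M=\sup_{t\ge0}e^{-ML_t^2}\|g(t)\|_{L^\infty}.
\]
By Fatou's lemma, $\mathfrak B$ is complete for the distance
$[\phi_1-\phi_2]_M$. Since $M(L_t^2-L_s^2)\ge t-s$, Lemma \ref{kernel} gives
\[
[G*g]_M\le[g]_M\int_0^\infty e^{-t}\|G(t)\|_{L^1}dt\lesssim[g]_M ,
\]
uniformly in $M$. For $\phi_1,\phi_2\in\mathfrak B$ we also have
\[
\Theta(t)\le\frac{e^{ML_t^2}}{2M}[\phi_1-\phi_2]_M,\qquad
[A(U_1)-A(U_2)]_M\lesssim r_0[\phi_1-\phi_2]_M .
\]
With Proposition \ref{diff}, these bounds give
\[
[\cF(\phi_1)-\cF(\phi_2)]_M\le
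C_2\Big(\frac{1+\|f_0\|_{\cX^1}}{M}+r_0\Big)[\phi_1-\phi_2]_M ,
\]
with $C_2$ independent of $r_0$, $M$ and $f_0$.

Choose $r_0$ so that $(C_1+C_2)r_0\le1/2$, and set
$\varepsilon_0=r_0/(2C_1)$. Then $\cF$ maps $\mathfrak B$ into itself, and it
is a contraction once $M$ is large. By \eqref{self}, its unique fixed point
satisfies $\|\phi\|_a\le2C_1\|f_0\|_{\cX^a}$. Lastly,
\[
\phi-\varrho_0-G*\varrho_0=(I+G*)\big(\cI(\phi)-\varrho_0+\cR(\phi)+A(U)\big).
\]
By the results used for \eqref{self}, the norm $\|\cdot\|_a$ of the right side
is at most a multiple of
$\|\phi\|_a(\|f_0\|_{\cX^{1+a}}+\|\phi\|_a)
\lesssim\|f_0\|_{\cX^a}\|f_0\|_{\cX^{1+a}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose non-integers $a=\sigma_0<\sigma_1<\dots<\sigma_J=\sigma$ with
$\sigma_{j+1}-\sigma_j\le a/10$. We show by induction that
$\|\phi\|_{\sigma_j}\lesssim_R\|f_0\|_{\cX^\sigma}$. The case $j=0$ is part of
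Theorem \ref{T1}. Suppose that the bound holds for some $j<J$. Apply Theorem
\ref{linear} to \eqref{fix} at the level $\sigma_{j+1}$. Then apply
Propositions \ref{Iprop} and \ref{Rprop} and \eqref{Ahigh} at the level
$\sigma_j$. This gives
\[
\|\phi\|_{\sigma_{j+1}}\lesssim\|\cI(\phi)\|_{\sigma_{j+1}}
+\|\cR(\phi)\|_{\sigma_{j+1}}+\|A(U)\|_{\sigma_{j+1}}
\lesssim_R\|f_0\|_{\cX^\sigma}+\|\phi\|_{\sigma_j},
\]
which is the bound for $j+1$.
\end{proof}

\section{Appendix}
We use two standard facts on the Besov spaces $B^\sigma_{p,\infty}(\R^d)$,
$1\le p\le\infty$; see \cite[Sections 6.2--6.3]{BL}. Let $\sigma=j+b$ with
$0<b<1$. First, $B^\sigma_{p,\infty}$ is the space $(L^p)^\sigma$ of Notation
\ref{norms}. An equivalent norm is $\|g\|_{L^p}$ plus either side of
\begin{equation}\label{LP}
\sup_{h\neq0}|h|^{-b}\|\delta_h\nabla^jg\|_{L^p}
\sim\sup_{\lambda\in2^{\mathbb Z}}\lambda^\sigma\|P_\lambda g\|_{L^p},
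\qquad g\in L^p .
\end{equation}
Second, $1-\Delta$ is an isomorphism from $B^{\sigma+2}_{p,\infty}$ onto
$B^\sigma_{p,\infty}$. Hence
\begin{equation}\label{lift}
\|(1-\Delta)^{-1}g\|_{\cY^{\sigma+2}}\lesssim\|g\|_{\cY^\sigma}.
\end{equation}

The next lemma extends the usual calculus of H\"older norms
\cite[Appendix A]{Ho} to mixed norms. From that calculus we quote only the
convexity inequality, which is \eqref{interp} for $\cP=L^\infty$.

\begin{lemma}
Let $\cP$ and $\cQ$ be spaces as in Notation \ref{norms}, and let all indices be
nonnegative.
\begin{enumerate}
\item[(a)] If $\kappa=(1-\theta)\kappa_0+\theta\kappa_1$ with $0\le\theta\le1$,
then
\begin{equation}\label{interp}
\|F\|_{\cP^\kappa}\lesssim
\|F\|_{\cP^{\kappa_0}}^{1-\theta}\|F\|_{\cP^{\kappa_1}}^\theta .
\end{equation}
In particular $\|F\|_{\cP^\kappa}\lesssim\|F\|_{\cP^{\kappa_1}}$ for
$\kappa\le\kappa_1$.
\item[(b)] For $\psi\in\cC^\kappa$ and $F\in\cP^\kappa$,
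\begin{equation}\label{prod}
\|\psi F\|_{\cP^\kappa}\lesssim\|\psi\|_{L^\infty}\|F\|_{\cP^\kappa}
+\|\psi\|_{\cC^\kappa}\|F\|_{\cP}.
\end{equation}
\item[(c)] Let $\Phi=\Lambda+Z:\R^N\to\R^{N'}$ be a continuously differentiable
submersion, where $\Lambda$ is linear of norm at most $2$ and $Z$ has Lipschitz
constant at most $1$. If $\|F\circ\Phi\|_{\cQ}\le B\|F\|_{\cP}$ for all $F$,
then
\begin{equation}\label{comp}
\|F\circ\Phi\|_{\cQ^\kappa}\lesssim_B(1+\|Z\|_{\cC^\kappa})\|F\|_{\cP^\kappa}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to treat one mixed Lebesgue space $\cP$. Let $\cP'$ be the space
with the conjugate exponents. By H\"older's inequality and its converse
\cite{BP}, $\|F\|_{\cP}=\sup_g\|F\star g\|_{L^\infty}$. Here $\star$ is
convolution in all variables, and $g$ runs over the bounded, compactly supported
functions with $\|g\|_{\cP'}\le1$. Convolution commutes with $\nabla$ and
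$\delta_h$, so $\|F\|_{\cP^\kappa}\sim\sup_g\|F\star g\|_{\cC^\kappa}$. This
reduces \eqref{interp} to the case $\cP=L^\infty$.

(b) The Leibniz rules for $\nabla$ and $\delta_h$ bound the left side by
finitely many terms $\|\psi\|_{\cC^{\theta\kappa}}\|F\|_{\cP^{(1-\theta)\kappa}}$
with $0\le\theta\le1$. By (a), each of them is at most a multiple of
\[
\big(\|\psi\|_{L^\infty}\|F\|_{\cP^\kappa}\big)^{1-\theta}
\big(\|\psi\|_{\cC^\kappa}\|F\|_{\cP}\big)^\theta .
\]

(c) The case $\kappa=0$ is the hypothesis. Let $0<\kappa<1$ and $h\neq0$, and
let $\bar F$ be the mollification of $F$ at scale $|h|$. Then
\begin{align*}
\|\delta_h(F\circ\Phi)\|_{\cQ}
&\le2\|(F-\bar F)\circ\Phi\|_{\cQ}+|h|\,\|\nabla(\bar F\circ\Phi)\|_{\cQ}\\
&\lesssim_B\|F-\bar F\|_{\cP}+|h|\,\|\nabla\bar F\|_{\cP}
\lesssim|h|^\kappa\|F\|_{\cP^\kappa}.
\end{align*}
Now let $\kappa\ge1$. The chain rule holds for weak derivatives because $\Phi$
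is a submersion. With (b) it gives
\[
\|\nabla(F\circ\Phi)\|_{\cQ^{\kappa-1}}\lesssim
\|(\nabla F)\circ\Phi\|_{\cQ^{\kappa-1}}
+(1+\|Z\|_{\cC^\kappa})\|(\nabla F)\circ\Phi\|_{\cQ}.
\]
Induction on the integer part of $\kappa$ proves \eqref{comp}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BD} C. Bardos and P. Degond, Global existence for the Vlasov--Poisson
equation in 3 space variables with small initial data, \emph{Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire} 2 (1985), 101--118.
\bibitem{BMM} J. Bedrossian, N. Masmoudi and C. Mouhot, Landau damping in finite
regularity for unconfined systems with screened interactions, \emph{Comm. Pure
Appl. Math.} 71 (2018), 537--576.
\bibitem{BP} A. Benedek and R. Panzone, The spaces $L^P$, with mixed norm,
\emph{Duke Math. J.} 28 (1961), 301--324.
\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces: An
Introduction}, Springer, 1976.
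\bibitem{Bo} F. Bouchut, Global weak solution of the Vlasov--Poisson system for
small electrons mass, \emph{Comm. Partial Differential Equations} 16 (1991),
1337--1365.
\bibitem{FOPW} P. Flynn, Z. Ouyang, B. Pausader and K. Widmayer, Scattering map
for the Vlasov--Poisson system, arXiv:2101.01390.
\bibitem{HNR} D. Han-Kwan, Toan T. Nguyen and F. Rousset, Asymptotic stability
of equilibria for screened Vlasov--Poisson systems via pointwise dispersive
estimates, \emph{Ann. PDE} 7 (2021), Paper No. 18.
\bibitem{Ho} L. H\"ormander, The boundary problems of physical geodesy,
\emph{Arch. Rational Mech. Anal.} 62 (1976), 1--52.
\bibitem{HNX} L. Huang, Q.-H. Nguyen and Y. Xu, Sharp estimates for screened
Vlasov--Poisson system around Penrose-stable equilibria in $\R^d$, $d\ge3$,
arXiv:2205.10261.
\bibitem{HNX2} L. Huang, Q.-H. Nguyen and Y. Xu, Nonlinear Landau damping for
the 2d Vlasov--Poisson system with massless electrons around Penrose-stable
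equilibria, arXiv:2206.11744.
\bibitem{HRV} H. J. Hwang, A. Rendall and J. J. L. Vel\'azquez, Optimal gradient
estimates and asymptotic behaviour for the Vlasov--Poisson system with small
initial data, \emph{Arch. Ration. Mech. Anal.} 200 (2011), 313--360.
\bibitem{MV} C. Mouhot and C. Villani, On Landau damping, \emph{Acta Math.} 207
(2011), 29--201.
\bibitem{NWZ} Q.-H. Nguyen, D. Wei and Z. Zhang, A new proof of nonlinear Landau
damping for the 3D Vlasov--Poisson system near Poisson equilibrium,
arXiv:2411.18408.
\bibitem{Ng} Trinh T. Nguyen, Derivative estimates for screened Vlasov--Poisson
system around Penrose-stable equilibria, arXiv:2004.05546.
\bibitem{WXX} Y. Wang, M. Xiao and H. Xiong, Nonlinear Landau damping for the
two-species screened Vlasov--Poisson system with large initial distributions,
arXiv:2603.16767.
\end{thebibliography}
\end{document}
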